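# Hidden-charm pentaquarks from QCD sum rules at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $O(\alpha_s)$ correction to the perturbative term of hidden-charm pentaquark correlators for arbitrary local currents. It includes the non-factorizable gluon exchanges and is exact in the charm mass. For the mixing currents of Xiang et al., it moves the central masses with $J^P=3/2^-$, $5/2^+$, $3/2^+$ and $5/2^-$ from 4.40, 4.50, 4.40 and 4.43 GeV to about 4.45, 4.61, 4.45 and 4.51 GeV. In the spin-5/2 perturbative sum rule, it reduces the difference between the pole and $\overline{\rm MS}$ mass schemes from 0.10 GeV to about 0.01 GeV. We also show that, to this order, every such correlator is a fixed linear combination of products of baryon and meson correlators.

## 1 Introduction

The LHCb Collaboration discovered the $P_c(4380)$ and $P_c(4450)$ in 2015. It later found the $P_c(4312)$ and resolved the $P_c(4450)$ into the $P_c(4440)$ and $P_c(4457)$ [1]. These states have been interpreted as hadronic molecules, as compact pentaquarks and as kinematical effects. Their spins and parities are not established.

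QCD sum rules have often been applied to them. Xiang et al. [2] mixed the currents of Ref. [3] to reach a pole contribution near 30%, and obtained four spin-parity assignments compatible with the data. Recent analyses separate isospin and parity, keep condensates up to dimension 13, and reach pole contributions of 40–60% [4].

All these calculations are of leading order (LO) in $\alpha_s$. The perturbative spectral density grows as $(\sqrt s-2m_c)^{19/2}$ near threshold, so it depends strongly on the definition of $m_c$, which LO does not fix. Ref. [2] lists this as a systematic uncertainty, and Ref. [4] chooses the scale of $m_c$ by an empirical formula.

Next-to-leading-order (NLO) results exist for massless pentaquarks [5] and for heavy tetraquarks [6]. We know of none for hidden-charm pentaquarks, and we derive them here. Building the correction from two-line blocks is an idea of Groote, Körner and Pivovarov [5]. The color rearrangement we use resembles the one behind Nussinov's mass inequalities [7].

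Sec. 2 derives the NLO spectral densities and Sec. 3 evaluates the masses. Sec. 4 treats other spin-parity assignments and the relation to ordinary hadrons. Sec. 5 summarizes the results and their limits.

## 2 QCD sum rules analyses

With $t_1=\cos\theta$ and $t_2=\sin\theta$, the currents of Ref. [2] are

$$J_{\mu,3/2-}=t_1[\epsilon^{abc}(u_a^TC\gamma_\nu\gamma_5d_b)\gamma^\nu\gamma_5c_c][\bar c\gamma_\mu\gamma_5u]+t_2[\epsilon^{abc}(u_a^TC\gamma_\nu u_b)\gamma^\nu\gamma_5c_c][\bar c\gamma_\mu d],\tag{1}$$

$$J_{\mu\nu,5/2+}=t_1[\epsilon^{abc}(u_a^TC\gamma_\mu\gamma_5d_b)c_c][\bar c\gamma_\nu u]+t_2[\epsilon^{abc}(u_a^TC\gamma_\mu u_b)c_c][\bar c\gamma_\nu\gamma_5d]+\{\mu\leftrightarrow\nu\}.\tag{2}$$

Let $\rho(s)$ be the spectral density multiplying the unit Dirac matrix. The one-pole ansatz gives

$$M^2=\Pi_1/\Pi_0,\qquad \Pi_n=\int^{s_0}ds\,s^n\rho(s)\,e^{-s/M_B^2}.\tag{3}$$

We write $a=\alpha_s/\pi$, take the light quarks massless, and let $m$ be the charm pole mass. The renormalization scale is $\mu=m$. As in Refs. [2–4], contractions in which the $c\bar c$ pair annihilates are omitted. This is gauge invariant, since it amounts to giving $c$ and $\bar c$ different flavors.

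### Reduction to pairs

Treat $\bar c$ as a charge-conjugate field in the color $\bar{\mathbf 3}$. Any correlator of derivative-free currents is then a matrix element of the five-line Green function $\mathcal G(x)$ between constant color-singlet tensors, antisymmetrized in identical quarks.

Define $w_{ij}=-\frac34\,T_i\cdot T_j$, where $T_i$ are the color generators. On singlets $\sum_jT_j=0$, so

$$\sum_{j\ne i}w_{ij}=1.\tag{4}$$

At $O(\alpha_s)$ the gluon either returns to its own line, giving $\Sigma_i$, or joins two lines, giving $w_{ij}X_{ij}$. Here $X_{ij}$ is the exchange diagram of a color-singlet pair. By Eq. (4),

$$\sum_i\Sigma_i+\sum_{i<j}w_{ij}X_{ij}=\sum_{i<j}w_{ij}\,(X_{ij}+\Sigma_i+\Sigma_j).$$

The bracket is the full correction $a\mathcal D^{(1)}_{ij}$ to a meson correlator with open spinor indices and its color factor removed. Hence, with free propagators $S_i$,

$$\boxed{\ \mathcal G=\bigotimes_{i=1}^5S_i+a\sum_{i<j}w_{ij}\,\mathcal D_{ij}^{(1)}\otimes\bigotimes_{k\ne i,j}S_k\ }\tag{5}$$

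To renormalize, regulate the gluon propagator in four dimensions by a Pauli–Villars subtraction. Let $1+az_{ij}$ be the matrix that converts the sixteen regulated bilinears into $\overline{\rm MS}$ ones, and multiply the five-quark operators by $1+a\sum w_{ij}z_{ij}$. Then Eq. (5) is finite and contains the $\overline{\rm MS}$ meson correlators. Any other scheme amounts to a constant $O(a)$ remixing of the currents.

### Pair spectral densities

Consider a pair with masses $m_{1,2}$ and momentum $P=Wn$, $n^2=1$. Put

$$\sigma=\frac{m_1+m_2}{W},\qquad \delta=\frac{m_1-m_2}{W},\qquad \kappa=\sqrt{(1-\sigma^2)(1-\delta^2)}.$$

The $0^-$ vertices are $\mathsf P=\gamma_5$ and $\mathsf A=\not n\gamma_5$. The $1^-$ vertices are $\mathsf V=\not\epsilon$ and $\mathsf T=\not n\not\epsilon$, with $\epsilon\cdot n=0$. The $0^+$ and $1^+$ channels follow from $m_2\to-m_2$, and this exhausts the sixteen bilinears. We write their spectral densities as

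$$\rho_{\Gamma\Gamma'}=\frac{3W^2}{8\pi^2}\,\kappa(1-\delta^2)\,b_{\Gamma\Gamma'}\,(1+ak_{\Gamma\Gamma'}),$$

$$b_{PP}=1,\quad b_{PA}=b_{VT}=\sigma,\quad b_{AA}=\sigma^2,\quad b_{VV}=\tfrac{2+\sigma^2}3,\quad b_{TT}=\tfrac{1+2\sigma^2}3.$$

We take only $k_P\equiv k_{PP}$ from the literature. Let $r=m^2/W^2$. For masses $(m,0)$, with $z=1-r$ and $\lambda=\ln(r/z)$, it is [8]

$$k_P=\tfrac43\Big[\tfrac{17}4+2{\rm Li}_2(r)+\ln r\ln z+(\tfrac32-r)\lambda-\ln z-\tfrac rz\ln r\Big].\tag{6}$$

For masses $(m,\pm m)$, with $\beta=\sqrt{1-4r}$ and $\Lambda=\ln\frac{1+\beta}{1-\beta}$, it is $k_P=\frac83+\frac43\Delta_\pm$, where [9]

$$\Delta_+=\frac{\mathcal A}\beta+\frac{19+2\beta^2+3\beta^4}{16\beta}\Lambda+\frac{3(7-\beta^2)}8,\qquad \Delta_-=\frac{\mathcal A}\beta+\frac{3+34\beta^2-13\beta^4}{16\beta^3}\Lambda+\frac{3(7\beta^2-1)}{8\beta^2},\tag{7}$$

$$\mathcal A=(1+\beta^2)\Big[4{\rm Li}_2(e^{-\Lambda})+2{\rm Li}_2(-e^{-\Lambda})-3\Lambda\ln\tfrac2{1+\beta}-2\Lambda\ln\beta\Big]-3\beta\ln\tfrac4{1-\beta^2}-4\beta\ln\beta.$$

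The axial Ward identity contains the $\overline{\rm MS}$ mass $\bar m=m(1-\frac43a)$. It gives $k_{PA}=k_P-\frac43$ and $k_{AA}=k_P-\frac83$.

The spin-one functions differ from $k_P$ by infrared-finite terms, which we now compute. Tensor correlators with two masses have also been obtained in Ref. [10].

*Virtual part.* Put $p=xp_1-(1-x)p_2$ and $m_x=xm_1+(1-x)m_2$. All four vertices anticommute with $\not P$. Apart from a multiple of $\Gamma$ common to all of them, the on-shell vertex correction is

$$\frac a3\int_0^1dx\Big\{\tfrac14\gamma^\alpha\gamma^\beta\Gamma\gamma_\beta\gamma_\alpha\Big(\frac1\varepsilon+1-\ln\frac{p^2}{\mu^2}\Big)+\frac{2m_x\not P\,\Gamma-\frac12\gamma^\alpha\not p\,\Gamma\not p\gamma_\alpha}{p^2}\Big\}.$$

Define $\ell={\rm Re}\int_0^1dx\ln(p^2/\mu^2)$ and $\nu=W\,{\rm Re}\int_0^1dx\,m_x/p^2$. After subtraction and use of the Gordon identity, the corrections in units of $a/3$ are

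$$\mathsf P\to(2\sigma\nu-4\ell-2)\mathsf P,\qquad \mathsf V\to(\sigma\nu-\ell-2)\mathsf V+\nu\mathsf T,\qquad \mathsf T\to2\nu\mathsf V.$$

Relative to $\mathsf P$, the doublet $(\mathsf V,\mathsf T)$ is therefore corrected by

$$Z=\begin{pmatrix}3\ell-\sigma\nu&\nu\\2\nu&4\ell+2-2\sigma\nu\end{pmatrix}.$$

*Real part.* Set $W=1$ and let $k$ be the gluon momentum. Define

$$y_i=2p_i\cdot k,\quad y=y_1+y_2,\quad \eta=\frac{y^2}{y_1y_2},\quad \zeta=\frac{y_1}{y_2}-\frac{y_2}{y_1},\quad e=\frac{2p_1}{y_1}-\frac{2p_2}{y_2}.$$

The amplitude is $\bar u\,[e^\mu\Gamma+\gamma^\mu\not k\Gamma/y_1-\Gamma\not k\gamma^\mu/y_2]\,v$. Its square has three parts:

1. the Born trace times $-e^2$;
2. the Born trace with $\not p_1+m_1\to\not e+2(1-p_1\cdot e)\not k/y_1$, plus the Born trace with $\not p_2-m_2\to-\not e+2(1+p_2\cdot e)\not k/y_2$;
3. the interference of the last two terms of the amplitude.

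With $E_i=p_i\cdot n$ and polarizations summed, the traces are:

| | Born trace$/4$ | interference |
|---|---|---|
| $PP$ | $p_1\cdot p_2+m_1m_2$ | $8$ |
| $VV$ | $p_1\cdot p_2+2E_1E_2+3m_1m_2$ | $-8m_1m_2\eta$ |
| $VT$ | $3(m_1E_2+m_2E_1)$ | $-4y(m_1/y_1+m_2/y_2)$ |
| $TT$ | $-p_1\cdot p_2+4E_1E_2+3m_1m_2$ | $8-16y(1+m_1^2/y_1+m_2^2/y_2)$ |

Parts 1 and 2 turn each structure into $-e^2$ times its two-body value, plus a remainder. The remainders are

$$p_1\cdot p_2\to\eta-2,\qquad E_i\to y/y_i,\qquad E_1E_2\to m_1^2+m_2^2+\tfrac12(1+m_1^2+m_2^2)(\eta-2).$$

Adding the interference and averaging over polarizations gives the total remainders

$$R_{PP}=4\eta,\quad 3R_{VV}=4(2+\delta^2)\eta-16,\quad 3R_{VT}=4\sigma\eta+8\delta\zeta,\quad 3R_{TT}=4\eta+8\sigma\delta\zeta-16y.$$

The $e^2$ terms are common to all vertices and are already contained in $k_P$. With $b$ the $2\times2$ spin-one matrix, we obtain

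$$k_{\Gamma\Gamma'}b_{\Gamma\Gamma'}=\Big[k_P\,b+\tfrac13(Zb+bZ^T)+\frac1{6\kappa(1-\delta^2)}\int dy_1dy_2\,(R-b\,R_{PP})\Big]_{\Gamma\Gamma'}.\tag{8}$$

*Masses $(m,0)$.* Here $\ell=-2-z\lambda$ and $\nu=\sigma\lambda$. The integration region is $0<y_1<z$, $0<y_2<y_1(z-y_1)/(y_1+r)$. The integrals of $1$, $1+y_2/y_1$ and $y$ are

$$A_0=\tfrac12z(1+r)+r\ln r,\quad A_1=-\tfrac14z(3-r)-\tfrac12\ln r,\quad A_2=\tfrac16z(2+5r-r^2)+r\ln r.$$

Eq. (8) becomes

$$\begin{aligned}k_{VV}&=k_P-4-\tfrac43\,\frac{(3+r)z\lambda+2A_0/z^2}{2+r},\\ k_{VT}&=k_P-4-\tfrac{16}9z\lambda-\tfrac89A_1/z^2,\\ k_{TT}&=k_P-4-\tfrac83\,\frac{(1+r)z\lambda+(rA_1+A_2)/z^2}{1+2r}.\end{aligned}\tag{9}$$

*Masses $(m,\pm m)$.* Here $\ell=\beta\Lambda-2$, $\nu=-\sigma\Lambda/\beta$ and $\int\zeta=0$. The other integrals in Eq. (8) are

$$\begin{aligned}\textstyle\int1&=\tfrac12\beta(1+2r)-2r(1-r)\Lambda,\\ \textstyle\int\eta&=(1-4r+6r^2)\Lambda-\tfrac32\beta(1-2r),\\ \textstyle\int y&=\tfrac13\beta(1+5r-6r^2)-2r(1-2r+2r^2)\Lambda.\end{aligned}\tag{10}$$

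*Masses $(0,0)$.* The limit $r\to0$ gives $k_P=\frac{17}3-2\ln\frac{W^2}{\mu^2}$, $k_{VV}=1$ and $k_{TT}=\frac79+\frac23\ln\frac{W^2}{\mu^2}$.

The last two values are the known ones, which checks Eq. (8). For equal masses, $k_{VV}$ also reproduces the Källén–Sabry function [11] at every $\beta$.

Eqs. (5)–(10) give the NLO perturbative term for any derivative-free current of any spin, parity and isospin. Each pair correlator is a superposition of derivatives of scalar propagators $D_W(x)$. The five-quark densities then follow from the Schwinger-parameter formula

$$\rho\big[D_{M_1}D_{M_2}\,x^{-2n}\big]=\int\frac{d\alpha_1d\alpha_2\;\alpha_3^{\,n-1}}{16\pi^2\,4^n\,n!\,(n-1)!}\Big(s-\frac{M_1^2}{\alpha_1}-\frac{M_2^2}{\alpha_2}\Big)_+^n,\qquad \alpha_3=1-\alpha_1-\alpha_2.\tag{11}$$

### The two mixing currents

We take the rest-frame component $J_z=J$, which contains no lower spin, and split every field into left-handed ($L$) and right-handed ($R$) parts. The terms with light content $LLR$ and $LRR$ are mirror images and do not interfere perturbatively.

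In the $LLR$ term, call the $L$ quarks 1 and 2 and the $R$ quark 3. The antiquark field is then $R$. Let $F(q_3;q_1,q_2)$ be the baryon–meson product with $q_2$ in the meson. Up to an overall sign, both currents are

$$t_1F(u;d,u)+2t_2F(u;u,d)-t_1F(d;u,u).$$

The direct contraction has coefficient $2t_1^2+4t_2^2$. The contraction exchanging 1 and 2 has coefficient $t_1^2+4t_1t_2$, and color factor $-\frac13$ including the Fermi sign. Their spin factors are equal, because at one end of the correlator quarks 1 and 2 both have spin up. The LO term is thus proportional to $\mathcal N=5t_1^2-4t_1t_2+12t_2^2$.

This agrees with Ref. [2] for spin 5/2. For spin 3/2, averaging over the open spinor index would halve the exchange term and give their coefficient $11t_1^2-4t_1t_2+24t_2^2$, with the same $s$ dependence.

In the exchange contraction, $w_{ij}$ equals $1$ or $\frac12$ whenever the pair lies inside the meson or the baryon at either end. Eq. (4) fixes the other three pairs. With $\omega=(t_1^2+4t_1t_2)/(2\mathcal N)$, the total weights relative to LO are:

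| pair | $2\bar c$ | $13,\ 1c,\ 3c$ | $1\bar c$ | $23,\ 2c$ | $3\bar c,\ c\bar c$ | $12$ |
|---|---|---|---|---|---|---|
| weight | $1$ | $1/2$ | $-2\omega$ | $-\omega$ | $\omega$ | $2\omega$ |

In Eqs. (12) and (13), each $k$ denotes the ratio of the $O(a)$ and LO position-space correlators of the pair. Unmarked functions refer to heavy–light pairs.

For spin 5/2 all spins are up. A pair of equal handedness is a tensor and a pair of opposite handedness is a vector. The charm quark changes handedness between the two ends. The correlator is therefore its LO value times $1+ak_{5/2}$, with

$$k_{5/2}=k_{VV}+k_{VT}+\tfrac12+\omega\big[2k_{TT}^{qq}-1+k_{TT}-2k_{VV}-k_{VT}+k_{VT}^{c\bar c}\big].\tag{12}$$

For spin 3/2, a Fierz transformation turns the baryon into $q_{1\uparrow}(q_3c)_0$ at one end and $q_{3\uparrow}(q_1c)_0$ at the other, where the subscript 0 denotes spin zero. Three things change.

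- The pairs $1c$ and $3c$ give $k_{PA}$.
- The pairs $2c$ and $c\bar c$ give $\frac12(k_{PA}+k_{VT})$. Their spin projectors are $\frac12(1\pm{\rm swap})$, and the swap term vanishes because it propagates a spin singlet into $\uparrow\uparrow$.
- For the pair $1\bar c$, the two Lorentz structures of the vector correlator both give the LO spin factor times a function of $x^2$. The ratio is therefore $k'_{VV}$, the value of $k_{VV}$ on the time axis at the same $x^2$.

Hence

$$k_{3/2}=k_{VV}+k_{PA}+\tfrac12+\omega\big[2k_{TT}^{qq}-1+k_{TT}-2k'_{VV}-\tfrac12(k_{PA}+k_{VT})+\tfrac12(k_{PA}^{c\bar c}+k_{VT}^{c\bar c})\big].\tag{13}$$

The terms proportional to $\omega$ are the non-factorizable corrections.

## 3 Numerical analyses

The results so far are exact at NLO. The numbers below were evaluated by hand, with the approximations stated.

To isolate the new correction we keep the inputs of Ref. [2]: $\bar m=1.275$ GeV, $s_0=23$ GeV², and

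- $\theta=-42^\circ$, $M_B^2=2.89$ GeV² for $3/2^-$;
- $\theta=-45^\circ$, $M_B^2=2.61$ GeV² for $5/2^+$.

Both angles give $\omega\simeq-1/14$. We use $\alpha_s(\bar m)=0.38$.

**1. LO density.** Eq. (11) gives

$$\rho^{(0)}_J\propto m\int d\alpha_1d\alpha_2\,\alpha_2\,g_J\Big(s-\frac{m^2}{\alpha_1}-\frac{m^2}{\alpha_2}\Big)_+^5,\qquad g_{3/2}=\alpha_3^3(4-\alpha_3),\quad g_{5/2}=\alpha_3^3(10-5\alpha_3+\alpha_3^2).$$

These agree with Ref. [2], except for a factor $(\alpha+\beta+1)$ in one term of their spin-5/2 density. That factor is absent from their $\not q$ structure, and we take it to be a misprint.

The Mellin transform of $\rho_J^{(0)}/(ms^5)$ in $4m^2/s$ is proportional to

$$\frac{\Gamma(N+1)}{\Gamma(N+\frac32)\,(N)_6\,(N+3)_3\,(N+J+\frac{11}2)},$$

where $(N)_k$ is the rising factorial. Expanding at large $N$ gives, with $L=\ln(s/4m^2)$,

$$\rho^{(0)}_{3/2}\propto ms^5L^{19/2}e^{-3.27L+0.17L^2},\qquad \rho^{(0)}_{5/2}\propto ms^5L^{19/2}e^{-3.37L+0.21L^2-0.01L^3}.\tag{14}$$

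**2. Averages over the pair mass.** With $L'=2\ln\frac{W+m}{2m}$, Eqs. (6) and (9) give:

| $r$ | $L'$ | $k_{VV}$ | $k_{VT}$ | $k_{TT}$ | $k_{PA}$ | $2.66-3\ln L'$ |
|---|---|---|---|---|---|---|
| 0.8 | 0.115 | 9.10 | 9.11 | 9.09 | 12.31 | 9.16 |
| 0.6 | 0.272 | 6.57 | 6.59 | 6.55 | 9.63 | 6.57 |
| 0.4 | 0.510 | 4.68 | 4.65 | 4.71 | 7.06 | 4.68 |
| 0.2 | 0.962 | 2.99 | 2.77 | 3.31 | 3.81 | 2.78 |

We replace the three spin-one functions by the last column. At fixed $s$, the same expansion of Eq. (11) distributes $\phi=L'/L$ as $\phi^2(1-\phi)^{13/2}e^{c\phi L}$. The constant $c$ lies between about 1.4 and 2.4, depending on the pair, and we take $c=2$. The heavy–light average is then $6.80-3\ln L-0.41L$.

For the heavy pair, $k^{c\bar c}_{VT}\simeq2\pi^2/(3\beta)-4.75$ in the relevant range, and $\langle1/\beta\rangle\simeq3.52L^{-1/2}e^{-0.13L}$. For the light pair, the average of $k_{TT}^{qq}$ is about $-0.9+\frac43\ln L$.

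Inserting these in Eq. (12), and averaging $k_{PA}-k_{VT}$ in the same way for Eq. (13), we find $\rho=\rho^{(0)}(1+ak)$ with

$$k_{5/2}\simeq15.6-6.6\ln L-0.9L-1.66L^{-1/2}e^{-0.13L},\qquad k_{3/2}\simeq k_{5/2}+3.3-0.35L^2.\tag{15}$$

We estimate the error of these expressions at $\pm0.5$ for $0.5<L<1.3$. In the pole scheme the correction is 140% or more.

**3. Conversion to the $\overline{\rm MS}$ mass.** The coefficient becomes $\bar k=k+\frac43\,\partial\ln\rho^{(0)}/\partial\ln m$. Let $h(s)$ be $\rho^{(0)}e^{-s/M_B^2}$, normalized to one at $s_0$.

| $s$ (GeV²) | 11 | 13 | 15 | 17 | 19 | 21 | 23 |
|---|---|---|---|---|---|---|---|
| $h_{3/2}$ | 0.003 | 0.033 | 0.129 | 0.314 | 0.559 | 0.808 | 1 |
| $\bar k_{3/2}$ | −18 | −8.4 | −3.5 | −0.7 | 1.2 | 2.4 | 3.3 |
| $h_{5/2}$ | 0.006 | 0.049 | 0.177 | 0.397 | 0.654 | 0.874 | 1 |
| $\bar k_{5/2}$ | −21 | −11.4 | −6.4 | −3.5 | −1.6 | −0.3 | 0.7 |

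The correction is much smaller in this scheme. It rises steeply with $s$, and so it raises the mass. Expanding Eq. (3) to first order gives

$$\delta M^2=\frac a{\mathcal R}\Big[\langle\bar k\rangle(s_0-M^2_{\rm LO})-\langle\bar k\,(s_0-s)\rangle\Big].\tag{16}$$

The averages use the weight $h$, and $\mathcal R$ is the ratio of the full LO $\Pi_0$ to its perturbative part. We take the full value $f^2Me^{-M^2/M_B^2}$ from the masses and residues of Ref. [2], so their condensate terms are included. Simpson's rule gives:

| $J^P$ | $\Pi_0$ (GeV¹³) | $\Pi_0^{\rm pert}$ (GeV¹³) | $\langle\bar k\rangle$ | $\langle\bar k(s_0-s)\rangle$ (GeV²) | $\delta M^2$ (GeV²) |
|---|---|---|---|---|---|
| $3/2^-$ | $2.3\times10^{-9}$ | $1.5\times10^{-9}$ | 1.35 | −0.6 | 0.43 |
| $5/2^+$ | $5.8\times10^{-10}$ | $7.4\times10^{-10}$ | −1.6 | −11.0 | 1.0 |

The NLO central values are

$$M_{3/2^-}\simeq4.45\ {\rm GeV},\qquad M_{5/2^+}\simeq4.61\ {\rm GeV}.\tag{17}$$

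Leaving the ratio (3) unexpanded changes the first by less than 0.01 GeV and raises the second by 0.04 GeV.

**4. Scheme dependence.** We repeat the spin-5/2 calculation with the perturbative term alone, in both schemes:

| charm mass | LO (GeV) | NLO (GeV) | NLO, unexpanded (GeV) |
|---|---|---|---|
| $\overline{\rm MS}$, 1.275 GeV | 4.43 | 4.51 | 4.53 |
| one-loop pole, 1.48 GeV | 4.53 | 4.51 | 4.52 |

The LO ambiguity of 0.10 GeV falls to about 0.01 GeV, with no retuning of the mixing angle.

## 4 Other spin-parity assignments

The $3/2^+$ and $5/2^-$ currents of Ref. [2] are, up to a sign, the images of Eqs. (1) and (2) under $q\to\gamma_5q$ for the light quarks. This is a symmetry of massless perturbation theory, so Eqs. (12) and (13) apply to them unchanged.

No residues are quoted for these two currents. For $3/2^+$ we use the $\mathcal R$ of $3/2^-$, since the chirality-odd condensate terms nearly vanish at $\theta=-42^\circ$. For $5/2^-$, at $M_B^2=2.50$ GeV², the two averages in Eq. (16) are $-1.7$ and $-11.8$ GeV². We take $\mathcal R=1$ and vary it from 0.8 to 1.5. The results are

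$$M_{3/2^+}\simeq4.45\ {\rm GeV},\qquad M_{5/2^-}\simeq4.51\ {\rm GeV}.\tag{18}$$

Eq. (5) also has a consequence for every spin and parity. Let $\mathcal D_{ij}$ be the full meson correlator of lines $i,j$. Let $\mathcal B_{\overline{ij}}$ be the baryon correlator with the masses of the other three lines. Both have open spinor indices and are normalized to the product of free propagators at LO. Then, through $O(\alpha_s)$,

$$\boxed{\ \mathcal G=\sum_{i<j}\Big(\tfrac23w_{ij}-\tfrac1{15}\Big)\,\mathcal D_{ij}\otimes\mathcal B_{\overline{ij}}\ }\tag{19}$$

To prove this, note that Eq. (4) gives $\sum_{i<j}w_{ij}=\frac52$. The ten coefficients therefore sum to one, and the LO terms agree. Eq. (4) also shows that the three pairs disjoint from $ij$ have total weight $\frac12+w_{ij}$. In a baryon every pair has weight $\frac12$. So the coefficient of $\mathcal D_{ij}^{(1)}$ on the right is

$$\tfrac23w_{ij}-\tfrac1{15}+\tfrac12\big[\tfrac23(\tfrac12+w_{ij})-\tfrac15\big]=w_{ij},$$

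as in Eq. (5).

The proof uses only the color factor of a single gluon link. It therefore also covers terms with one gluon or mixed condensate, multiplied by any number of factorized quark condensates. This includes every term kept in Ref. [2].

Two-hadron-reducible parts of multiquark correlators were discussed in Ref. [12]. Eq. (19) expresses the whole correlator through such products, exchange diagrams included. A large pole contribution at this order is thus not, by itself, evidence of a pole.

As an application, build the currents from upper Dirac components only. The upper block of a quark propagator is spin independent and depends only on the Euclidean time $\tau$ and on $|\vec x|$. Integration over $\vec x$ therefore reduces each pair correction to a scalar and a spin–spin term:

$$G(\tau)=G_0(\tau)\Big[1+\sum_{i<j}w_{ij}\big(U_{ij}(\tau)+V_{ij}(\tau)\,\mathbf S_i\cdot\mathbf S_j\big)\Big].\tag{20}$$

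This holds for the whole matrix of such currents with $J^P=1/2^-$, $3/2^-$ and $5/2^-$. It is the operator structure postulated in the extended chromomagnetic model [13], here derived from the operator product expansion.

For $I=1/2$ and $J^P=5/2^-$, the Pauli principle forces $c\bar c$ into a color octet. The total weights of the $c\bar c$, heavy–light and light–light pairs are then $(-\frac18,\frac94,\frac38)$. For the spin-aligned products $\Sigma_c^*\bar D^*$ and $\Delta J/\psi$ they are $(0,2,\frac12)$ and $(1,0,\frac32)$. With all three correlators normalized to the same LO term,

$$G_{5/2^-}=\tfrac98\,G_{\Sigma_c^*\bar D^*}-\tfrac18\,G_{\Delta J/\psi}.\tag{21}$$

This sum rule contains no $s_0$, $m_c$, $\alpha_s$ or condensate.

Extracting an energy from it requires an assumption. Suppose the three spectral functions differ, after smearing, only by their normalizations and by shifts in energy. Then, to first order in the shifts,

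$$M_{5/2^-}=\tfrac98(M_{\Sigma_c^*}+M_{D^*})-\tfrac18(M_\Delta+M_{J/\psi})=4.55\ {\rm GeV}.\tag{22}$$

The assumption can be tested on measured hadrons. The same counting gives $M_\rho+M_{\Xi^*}=\frac12(M_\Delta+M_\phi+M_{\Sigma^*}+M_{K^*})$, which holds to 44 MeV. This suggests an uncertainty near 0.05 GeV.

Eq. (22) locates the spectral strength and does not establish a resonance. Its value agrees with Eq. (18), and with the 4546 MeV found earlier in the model of Ref. [13].

## 5 Results and discussions

We have obtained the NLO perturbative term for all derivative-free hidden-charm pentaquark currents, Eqs. (5)–(10), and its reduction to ordinary hadron correlators, Eq. (19). For the four currents of Ref. [2], the masses in GeV are:

| $J^P$ | LO [2] | NLO shift | NLO central value |
|---|---|---|---|
| $3/2^-$ | $4.40^{+0.19}_{-0.23}$ | $+0.05\pm0.02$ | 4.45 |
| $5/2^+$ | $4.50^{+0.28}_{-0.27}$ | $+0.11\pm0.04$ | 4.61 |
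| $3/2^+$ | $4.40^{+0.16}_{-0.17}$ | $+0.05\pm0.02$ | 4.45 |
| $5/2^-$ | $4.43^{+0.26}_{-0.28}$ | $+0.08\pm0.03$ | 4.51 |

The errors on the shifts are estimates covering Eq. (15), the value of $\mathcal R$ and the expansion in Eq. (16).

The spin-3/2 central values now lie in the region of the $P_c(4440)$ and $P_c(4457)$. The $5/2^+$ value lies 0.16 GeV above it, so its LO proximity to the $P_c(4450)$ does not survive the correction. Under its stated assumption, Eq. (22) also disfavors $5/2^-$ for these peaks, an assignment allowed by Refs. [2, 4].

The analytic formulas apply equally to hidden bottom. The analogue of Eq. (22) gives 11.22 GeV.

Several uncertainties remain. The condensate coefficients used in the table are still of LO, and charm annihilation is omitted. We have not reoptimized $s_0$ or $M_B$, so the parametric errors of about 0.2 GeV carry over to the NLO masses, and the table alone excludes no assignment. Nor have we increased the pole contribution: since $\bar k$ grows with $s$, the correction tends to lower it. By Eq. (19), information beyond that in ordinary hadron correlators first enters with two gluon links.

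## References

[1] R. Aaij et al. (LHCb), Phys. Rev. Lett. 115, 072001 (2015); 122, 222001 (2019).

[2] J.-B. Xiang, H.-X. Chen, W. Chen, X.-B. Li, X.-Q. Yao and S.-L. Zhu, arXiv:1711.01545.

[3] H.-X. Chen et al., Phys. Rev. Lett. 115, 172001 (2015); arXiv:1602.02433.

[4] Z.-G. Wang, arXiv:2509.05648; Z.-G. Wang and Y. Liu, arXiv:2603.10774.

[5] S. Groote, J. G. Körner and A. A. Pivovarov, arXiv:hep-ph/0603220; arXiv:1107.0615.

[6] R.-H. Wu et al., "NLO results with operator mixing for fully heavy tetraquarks in QCD sum rules" and "$Z_c$ and $Z_{cs}$ systems with operator mixing at NLO in QCD sum rules", J. High Energy Phys.

[7] S. Nussinov, Phys. Rev. Lett. 51, 2081 (1983).

[8] D. J. Broadhurst, Phys. Lett. B 101, 423 (1981); M. Jamin and B. O. Lange, Phys. Rev. D 65, 056005 (2002).

[9] E. Braaten and J. P. Leveille, Phys. Rev. D 22, 715 (1980); M. Drees and K. Hikasa, Phys. Lett. B 240, 455 (1990).

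[10] T. Generet, N. Gubernari and E. Loisa, arXiv:2509.02776.

[11] G. Källén and A. Sabry, Dan. Mat. Fys. Medd. 29, No. 17 (1955).

[12] Y. Kondo, O. Morimatsu and T. Nishikawa, arXiv:hep-ph/0404285; W. Lucha, D. Melikhov and H. Sazdjian, arXiv:1908.08803; H.-X. Chen, arXiv:2105.09193; U. Özdem, arXiv:2611.12318.

[13] X.-Z. Weng, X.-L. Chen, W.-Z. Deng and S.-L. Zhu, arXiv:1904.09891.
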